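\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[margin=3.5cm]{geometry}

\title{A Short Proof that $\mathrm{BZFC}$ and $\mathrm{ZFC}$ are Bi-interpretable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Convention}[Thm]{Convention}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\BZFC}{\mathrm{BZFC}}
\newcommand{\ACLA}{\mathrm{ACLA}}
\newcommand{\BS}{\mathrm{BS4}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\IW}{\mathbb{W}}
\newcommand{\IHCL}{\mathbb{HCL}}
\newcommand{\no}{{\sim}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\s}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

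\maketitle

\begin{abstract}
Khomskii and Oddsson introduced the four-valued set theory $\BZFC$ and showed that it is bi-interpretable with $\ZFC$. We give a simpler proof, which keeps the universe fixed and changes only the membership relation.

A set of $\BZFC$ amounts to a pair of extensions, and under Quine's definition of the ordered pair every set of $\ZFC$ is a pair already. We show that the bijection behind Quine's definition can be recovered on the four-valued side, so that the two changes of membership undo each other exactly. The theories are therefore even definitionally equivalent. The proof needs no transfinite recursion, cumulative hierarchies or inner models.
\end{abstract}

\s{MSC2020 Classification:} 03E70, 03B53, 03F25

\s{Keywords:} Paraconsistent and paracomplete set theory; bi-interpretability; definitional equivalence; Quine pair

\section{Introduction}

A set in $\ZFC$ is determined by one collection, that of its members. In the theory $\BZFC$ of Khomskii and Oddsson \cite{KO}, a membership statement may be both true and false, or neither. It then takes two collections to determine a set $x$: the collection $x^!$ of those $y$ for which ``$y\in x$'' is true, and the collection $x^?$ of those for which it is not false. Does the second collection allow us to say anything that $\ZFC$ cannot?

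\bigskip
The main theorem of \cite{KO}, which grew out of the thesis \cite{Thesis}, says that it does not: the two theories are bi-interpretable \cite[Theorem 9.1]{KO}. The proof first sets up ordinals and transfinite recursion in $\BZFC$. It then builds a cumulative hierarchy in each theory, obtaining a model $\IW$ of $\BZFC$ and an inner model $\IHCL$ of $\ZFC$. Two further recursions embed each universe in the model built from it, and two inductions identify the images with $\IHCL^\IW$ and $\IW^\IHCL$. Oddsson's recent work on cardinality \cite{Card} also reaches classical set theory through $\IHCL$, and we know of no other proof.

\bigskip
We avoid these constructions by using the sets that are already there. In $\ZFC$, let $s$ send each of $\varnothing,\{\varnothing\},\{\{\varnothing\}\},\dots$ to the next and fix all other sets. Every set can be written in exactly one way as $s[y]$ or as $s[y]\cup\{\varnothing\}$. Put
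$$x^!=\{y: s[y]\in x\},\qquad x^?=\{y: s[y]\cup\{\varnothing\}\in x\}.$$
This turns the universe of $\ZFC$ itself into a model of $\BZFC$. For instance, ``$\varnothing\in x$'' takes each of the four truth values as $x$ runs through the four subsets of $\{\varnothing,\{\varnothing\}\}$. The same recipe, applied in $\BZFC$ to a suitable sequence, merges the two extensions into one. An induction on the natural numbers shows that the two procedures are mutually inverse.

\bigskip
Several ingredients are borrowed. The displayed decomposition is Quine's ordered pair \cite{Quine}, with Zermelo's numerals as the natural numbers. Reading a four-valued model as a classical structure with separate relations for truth and falsity is a standard device. Lemma \ref{toZFC} follows the pattern of Rieger's theorem \cite{Rieger}. Lemma \ref{pairs} is \cite[Theorem 5.2]{KO}; we reprove it with the same idea and a shorter formula. Our own contribution is the four-valued form of Quine's bijection, together with Lemma \ref{key}, which takes the place of the two embeddings and the identification of their images.

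The conclusion we reach, \emph{definitional equivalence} or \emph{synonymy}, is stronger than bi-interpretability. L\"owe \cite{Loewe} proved a result of this kind for ZF with and without urelements. Friedman and Visser \cite{FV} showed that sequential theories are synonymous whenever they are bi-interpretable by one-dimensional, identity-preserving interpretations. The stronger conclusion could thus also be extracted from \cite{KO} and \cite{FV} together. We use neither result.

\bigskip
Sections \ref{logic} and \ref{theory} present the logic and the axioms, with their first consequences. Section \ref{codings} says when a new membership relation satisfies the other theory, and Section \ref{quine} supplies such relations. The theorem is proved in Section \ref{biint}, where we also recover its original formulation in terms of $\IW$ and $\IHCL$.

\section{The Logic $\BS$}\label{logic}

We use the logic $\BS$ of \cite{OW,SO} in the form given in \cite{KO}. Our own reasoning about its models is classical throughout.

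\begin{Def}
A \emph{T/F-model} $\M=(M,\in^+,\in^-,=^-)$ is a non-empty set with three binary relations, the last of them symmetric. Truth and falsity in $\M$ are given by:
\begin{center}\small
\begin{tabular}{lll}\toprule
 & is true iff & is false iff\\ \midrule
$x\in y$ & $x\in^+y$ & $x\in^-y$\\
$x=y$ & $x$ and $y$ are identical & $x=^-y$\\
$\bot$ & never & always\\
$\no\varphi$ & $\varphi$ is false & $\varphi$ is true\\
$\varphi\land\psi$ & both are true & at least one is false\\
$\varphi\lor\psi$ & at least one is true & both are false\\
$\varphi\to\psi$ & $\varphi$ is not true or $\psi$ is true & $\varphi$ is true and $\psi$ is false\\
$\varphi\leftrightarrow\psi$ & both are true or neither is & one is true and the other false\\
$\forall x\,\varphi$ & every instance is true & some instance is false\\
$\exists x\,\varphi$ & some instance is true & every instance is false\\ \bottomrule
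\end{tabular}
\end{center}
We write $\Sigma\vdash_\BS\varphi$ if $\varphi$ is true in every T/F-model in which all of $\Sigma$ is true.
\end{Def}

The defined connectives are
\begin{gather*}
\neg\varphi:=\varphi\to\bot,\qquad {!}\varphi:=\no\neg\varphi,\qquad {?}\varphi:=\neg\no\varphi,\qquad {\circ}\varphi:={!}\varphi\leftrightarrow{?}\varphi,\\
\varphi\Rightarrow\psi:=(\varphi\to\psi)\land(\no\psi\to\no\varphi),\qquad
\varphi\Leftrightarrow\psi:=(\varphi\leftrightarrow\psi)\land(\no\varphi\leftrightarrow\no\psi).
\end{gather*}
A formula is \emph{classical} in $\M$ if each instance is exactly one of true and false; this is what $\circ$ expresses. Three facts can be read off the table.
\begin{itemize}
\item The formula ${!}\varphi$ is classical, and is true exactly when $\varphi$ is.
\item The formula $\varphi\Leftrightarrow\psi$ is true iff $\varphi$ and $\psi$ agree on both truth and falsity. It is false iff one of them is true and the other false.
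\item Being not false, like being true, commutes with $\land$, $\lor$, $\forall$ and $\exists$.
\end{itemize}

\begin{Convention}
A T/F-model is also an ordinary first-order structure. \emph{Classes}, \emph{maps} and \emph{families} in a structure are always first-order definable, possibly with parameters. Set-theoretic notation applied to classes has its ordinary meaning.
\end{Convention}

By the table, the truth and the falsity of a $\BS$-formula are first-order conditions. Conversely, every first-order condition is the truth condition of a $\BS$-formula: use $\no$ to express $\in^-$ and $=^-$, and $\neg$ for negation. Prefixing $!$, we see that \emph{every class is defined by a classical formula}.

\section{The theory $\BZFC$}\label{theory}

\subsection{The axioms}

The two \emph{extensions} of an element $x$ of a T/F-model are the classes
$$x^!=\{y: y\in^+x\},\qquad x^?=\{y:\text{not } y\in^-x\}.$$
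We call $x$ \emph{classical} if they coincide. The $\BS$-formula $x\subseteq u$ is $\forall z(z\in x\Rightarrow z\in u)$; it is true iff $x^!\subseteq u^!$ and $x^?\subseteq u^?$. The axioms of $\BZFC$ are the following, with parameters allowed in the schemes. For the last four we give only the condition under which they are true.

\begin{description}
\item[Extensionality:] $\forall x\forall y\,(x=y\Leftrightarrow\forall z(z\in x\Leftrightarrow z\in y))$.
\item[Comprehension:] $\forall u\exists x\forall y\,(y\in x\Leftrightarrow y\in u\land\varphi(y))$.
\item[Classical Superset:] $\forall u\exists x\,(u\subseteq x\land\forall y\,{\circ}(y\in x))$.
\item[Replacement:] $\forall u\exists x\forall y\,(y\in x\Leftrightarrow\exists w(w\in u\land\varphi(w,y)))$, provided that $\varphi$ is classical and defines a map on the whole universe.
\item[Pairing:] $\forall u\forall v\exists x\forall y\,(y\in x\Leftrightarrow{!}(y=u)\lor{!}(y=v))$.
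\item[Power Set:] $\forall u\exists x\forall y\,(y\in x\Leftrightarrow{!}(y\subseteq u))$.
\item[Union:] $\forall u\exists x\forall y\,(y\in x\Leftrightarrow\exists z(y\in z\land z\in u))$.
\item[Infinity:] Some $x^!$ contains $\varnothing$ and is closed under $y\mapsto y'$. Here $\varnothing$ is the set with empty extensions, and $y'$ has extensions $y^!\cup\{y\}$ and $y^?\cup\{y\}$.
\item[Foundation:] Induction along the relation $y\in x^!\cup x^?$ holds for all classes. Equivalently, this relation is \emph{well-founded}: every non-empty class has a minimal element.
\item[Choice:] If $u$ is classical and $x^!$ is non-empty for all $x\in u^!$, then there is a classical function $f$ with domain $u$ such that $f(x)\in x^!$ for all $x\in u^!$.\footnote{This is the form used in \cite{Card}. In \cite{KO} the set $u$ is not explicitly required to be classical, but only classical functions are defined. Allowing arbitrary $u$, and non-classical graphs with domain $u$, would change one line below: in Lemma \ref{toBZFC}, extend $g$ arbitrarily to $u^?$ and take its graphs over $u^!$ and $u^?$ as the two extensions of $f$. The definition of ordered pair used for graphs is immaterial.}
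\item[ACLA:] There are $b$ and $d$ with $b^!\not\subseteq b^?$ and $d^?\not\subseteq d^!$.
\end{description}

By the description of $\Leftrightarrow$, Extensionality is true iff $x\mapsto(x^!,x^?)$ is injective and
\begin{equation}\label{neq}
x=^-y\quad\text{iff}\quad x^!\not\subseteq y^?\ \text{ or }\ y^!\not\subseteq x^?.
\end{equation}
So a model of $\BZFC$ is determined by the extensions of its elements.

\subsection{Small classes}

A tag such as $(\BZFC)$ means that a statement concerns an arbitrary model of that theory, with domain $M$.

\begin{Def}
In a model of $\BZFC$, a class $A$ is \emph{small} if it is the extension of a classical set, which we denote by $\overline A$. In a model of $\ZFC$, a class is \emph{small} if it is the extension of a set.
\end{Def}

\begin{Lem}[$\BZFC$]\label{small} The following classes are small:
\begin{enumerate}
\item subclasses of small classes, and the classes $x^!$, $x^?$ and $\{x,y\}$;
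\item the image of a small class under a map;
\item the union of a family $(B_i)_{i\in A}$ of small classes, if $A$ is small;
\item the class $\{\overline B:B\subseteq A\}$, if $A$ is small.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $B\subseteq A$, apply Comprehension to $\overline A$ and a classical formula defining $B$. The rest follows by Classical Superset and Pairing. (2) Extend the map by the identity, define it by a classical formula, and apply Replacement. (3) The class $J=\{\overline{B_i}:i\in A\}$ is small by (2); apply Union to $\overline J$. (4) This class lies within the $!$-extension of the power set of $\overline A$.
\end{proof}

In particular, the union of two small classes is small.

\begin{Lem}[$\BZFC$]\label{pairs}
The assignment $x\mapsto(x^!,x^?)$ is a bijection from $M$ onto the pairs of small classes.
\end{Lem}

\begin{proof}
Only surjectivity remains. By $\ACLA$, some membership statement $\beta$ is both true and false, and some membership statement $\nu$ is neither. Given small $A$ and $B$, apply Comprehension to $\overline{A\cup B}$ and the formula
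$$(y\in\overline A\land\beta)\lor(y\in\overline B\land\nu).$$
This formula is true iff $y\in A$, and is not false iff $y\in B$.
\end{proof}

\begin{Lem}[$\BZFC$]\label{nat}
There is a small class $N$ with a zero and a successor map, all definable without parameters, which satisfies the Peano axioms with induction for all classes. Maps from $N$ to $M^k$ can be defined by recursion.
\end{Lem}

\begin{proof}
Let $N$ be the intersection of all small classes that contain $\varnothing$ and are closed under $y\mapsto y'$. It is small by Infinity, and satisfies induction because its subclasses are small. Clearly $y'$ is never $\varnothing$. If $x'=y'$ for distinct $x,y$, then $x\in y^!$ and $y\in x^!$, contrary to Foundation.

Recursion is justified by the usual argument. Forming Kuratowski pairs from classical sets, we can quantify over small partial maps on $N$. Consider those that obey the recursion and whose domain is closed under predecessors. By induction they agree with each other and their domains cover $N$. Take their union.
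\end{proof}

In a model of $\ZFC$ we let $N$ be $\omega$. All indices $n$ below range over $N$.

\section{Models from codings}\label{codings}

Let $D=M\times\{0,1\}$ consist of two disjoint copies of $M$. We identify a pair of classes $(A,B)$ with the class $(A\times\{0\})\cup(B\times\{1\})\subseteq D$, and call it small if $A$ and $B$ are. By Lemma \ref{small}, maps between $M$ and $D$ take small classes to small classes.

\begin{Def}[$\ZFC$ or $\BZFC$]
Let $X$ be $M$ or $D$. A \emph{coding of $X$} is a bijection $c$ from $M$ onto the small subclasses of $X$ such that the relation $u\in c(x)$ is definable.
\begin{itemize}
\item A coding $e$ of $M$ is \emph{well-founded} if the relation $y\in e(x)$ is.
\item A coding $E$ of $D$ is \emph{well-founded} if the relation ``$(y,j)\in E(x)$ for some $j$'' between $y$ and $x$ is.
\end{itemize}
\end{Def}

Each model comes with a well-founded coding of its own. For $\ZFC$ this is $e(x)=\{y:y\in x\}$. For $\BZFC$ it is $E(x)=(x^!,x^?)$, by Lemma \ref{pairs} and Foundation. A well-founded coding of the other kind gives a model of the other theory.

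\begin{Lem}[$\BZFC$]\label{toZFC}
If $e$ is a well-founded coding of $M$, then $M$ with the membership relation $y\in e(x)$ is a model of $\ZFC$ with the same small classes.
\end{Lem}

\begin{proof}
Extensionality and Foundation hold because $e$ is injective and well-founded. Since the values of $e$ are exactly the small classes, each remaining axiom asks for a certain class to be small.

For Separation, Pairing, Replacement and Union this is Lemma \ref{small}(1)--(3). For Power Set, $\{y:e(y)\subseteq e(x)\}$ is the image of $\{\overline B:B\subseteq e(x)\}$ under $\overline B\mapsto e^{-1}(B)$. For Infinity, define the von Neumann numerals of the new membership by recursion; they form an image of $N$. For Choice, let the classes $e(y)$, $y\in e(x)$, be non-empty and pairwise disjoint. Take a choice function for the classical set of all the $\overline{e(y)}$. Its range is small and meets each $e(y)$ exactly once.
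\end{proof}

\begin{Lem}[$\ZFC$]\label{toBZFC}
If $E$ is a well-founded coding of $D$, then the T/F-model on $M$ given by $(x^!,x^?)=E(x)$ and \eqref{neq} is a model of $\BZFC$ with the same small classes.
\end{Lem}

\begin{proof}
Extensionality and Foundation hold by construction. Any two small classes are the extensions of some element, which gives $\ACLA$ and the claim about small classes.

Six of the axioms ask for an element $x$ with suitable extensions $x^\bullet$, for $\bullet\in\{!,?\}$. Write $\varphi^!$ and $\varphi^?$ for the classes on which $\varphi$ is true and not false, and $F$ for the map in Replacement. By the facts in Section \ref{logic}, the following choices of $x^\bullet$ work:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
Comprehension & $u^\bullet\cap\varphi^\bullet$ & Pairing & $\{u,v\}$\\
Classical Superset & $u^!\cup u^?$ & Power Set & $\{y:E(y)\subseteq E(u)\}$\\
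Replacement & $F[u^\bullet]$ & Union & $\bigcup_{z\in u^\bullet}z^\bullet$
\end{tabular}
\end{center}
All of these are sets in $\ZFC$; the entry for Power Set is an image of the power set of $E(u)$.

For Infinity, take as both extensions the orbit of the new $\varnothing$ under $y\mapsto y'$, which is an image of $\omega$. For Choice, $\ZFC$ gives a function $g$ on $u^!$ with $g(x)\in x^!$. Take as both extensions of $f$ the graph of $g$, written with the ordered pairs of the new model.
\end{proof}

\section{Quine's bijection}\label{quine}

We now turn codings of either kind into codings of the other. Work in a model of $\ZFC$ or of $\BZFC$, and let $c$ be a coding of $X$. Write $o=c^{-1}(\varnothing)$, and $\code u=c^{-1}(\{u\})$ for $u\in X$.

\begin{Def}
The \emph{standard sequence} $(p_n)$ of $c$ is $(z_n)$ if $X=M$ and $(d_n)$ if $X=D$, where
\begin{align*}
&z_0=o,\qquad z_{n+1}=\code{z_n};\\
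&d_0=(o,0),\qquad d_1=(o,1),\qquad d_{n+2}=(\code{d_n},0).
\end{align*}
The \emph{shift} $s$ of $c$ sends $p_n$ to $p_{n+1}$ and fixes the rest of $X$. The map $\theta_c:D\to M$ is given by
\begin{equation}\label{theta}
c(\theta_c(x,0))=s[c(x)],\qquad c(\theta_c(x,1))=s[c(x)]\cup\{p_0\}.
\end{equation}
\end{Def}

The terms $p_n$ are distinct, by induction, since $u\mapsto\code u$ is injective and omits $o$. So $s$ is a bijection from $X$ onto $X\setminus\{p_0\}$. Every small subclass of $X$ is therefore, in exactly one way, $s[A]$ or $s[A]\cup\{p_0\}$ with $A$ small. Hence \emph{$\theta_c$ is a bijection}. We note three of its values:
\begin{equation}\label{values}
\theta_c(o,0)=o,\qquad\theta_c(o,1)=\code{p_0},\qquad\theta_c(\code{p_n},0)=\code{p_{n+1}}.
\end{equation}

\begin{Lem}[$\ZFC$ or $\BZFC$]\label{key}
Let $e$ be a coding of $M$, $E$ a coding of $D$, and $\theta:D\to M$ a bijection with $e(x)=\theta[E(x)]$ for all $x$. Suppose that $\theta=\theta_e$ or $\theta=\theta_E$. Then
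\begin{enumerate}
\item $\theta_e=\theta_E$;
\item $e$ is well-founded iff $E$ is.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The two codings have the same $o$, and $\code u=\code{\theta(u)}$ for $u\in D$. We show by induction that $\theta(d_n)=z_n$ for all $n$. The case $n=0$ is in \eqref{values}.
\begin{itemize}
\item If $\theta=\theta_E$, then \eqref{values} gives $\theta(d_{n+1})=\code{d_n}=\code{\theta(d_n)}$, which is the recursion defining $z_n$.
\item If $\theta=\theta_e$, then \eqref{values} gives $\theta(d_1)=\code{z_0}=z_1$. Moreover, $\theta(d_n)=z_n$ implies $\theta(d_{n+2})=\theta_e(\code{z_n},0)=\code{z_{n+1}}=z_{n+2}$.
\end{itemize}
So $\theta$ carries $d_0$ to $z_0$, and the shift of $E$ to the shift of $e$. Taking images under $\theta$ in the equations \eqref{theta} for $E$, we find that $\theta_E$ satisfies the equations \eqref{theta} for $e$. Thus $\theta_E=\theta_e$.

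\medskip\noindent
(2) Let $s$ be the shift of $e$, and write $u\prec v$ for $s(u)\in e(v)$. Since $\theta=\theta_e$, \eqref{theta} gives
$$\theta(y,j)\prec\theta(x,i)\quad\text{iff}\quad\theta(y,j)\in e(x)\quad\text{iff}\quad(y,j)\in E(x).$$
So $\prec$ is a copy of the relation defining well-foundedness of $E$, with each point doubled. Doubling a class, or projecting one from $D$ to $M$, shows that $\prec$ is well-founded iff $E$ is.

It remains to compare $u\prec v$ with $u\in e(v)$. Under either relation, every predecessor of $z_n$ is some $z_m$ with $m<n$. So if a class contains some $z_n$, the first such is minimal for both relations. If it contains no $z_n$, then $s$ is the identity on it, and the two relations agree there.
\end{proof}

\section{Bi-interpretability}\label{biint}

\begin{Thm}\label{main}
The theories $\BZFC$ and $\ZFC$ are bi-interpretable, and indeed definitionally equivalent. That is, fixed formulas without parameters define a model $\V^\sharp$ of $\BZFC$ on the domain of each model $\V$ of $\ZFC$, and a model $\M^\flat$ of $\ZFC$ on the domain of each model $\M$ of $\BZFC$, in such a way that
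$$(\V^\sharp)^\flat=\V\qquad\text{and}\qquad(\M^\flat)^\sharp=\M.$$
\end{Thm}

\begin{proof}
Given $\V$ with its own coding $e$, put $E(x)=\theta_e^{-1}[e(x)]$. This is a coding of $D$, well-founded by Lemma \ref{key}(2). Let $\V^\sharp$ be the model given by Lemma \ref{toBZFC}.

Given $\M$ with its own coding $E$, put $e(x)=\theta_E[E(x)]$. This is a coding of $M$, well-founded by Lemma \ref{key}(2). Let $\M^\flat$ be the model given by Lemma \ref{toZFC}. Both definitions are uniform and use no parameters.

In either case the new model has its own natural numbers $N'$, but this does not affect the bijection it computes. Indeed, the two models have the same small classes, so $N'$ satisfies induction for all classes of the old model. Recursion therefore gives an isomorphism $N\to N'$, and the standard sequence of the new coding is the same in both models up to this reindexing.

By Lemma \ref{key}(1), then, the new model computes the very bijection that was used to define it. The second step thus undoes the first and returns the original coding. This coding determines the original model, by \eqref{neq} in the case of $\BZFC$.
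\end{proof}

For a classical sentence $\varphi$, let $\varphi^\flat$ be a $\BS$-sentence that is true in $\M$ iff $\varphi$ holds in $\M^\flat$. For a $\BS$-sentence $\psi$, let $\psi^\sharp$ be a classical sentence that holds in $\V$ iff $\psi$ is true in $\V^\sharp$. Section \ref{logic} provides both translations.

\begin{Cor}\label{syntax}
$\ZFC\vdash\varphi$ iff $\BZFC\vdash_\BS\varphi^\flat$, and $\BZFC\vdash_\BS\psi$ iff $\ZFC\vdash\psi^\sharp$.
\end{Cor}

\begin{proof}
Every model of $\ZFC$ is some $\M^\flat$, and every model of $\BZFC$ is some $\V^\sharp$. Now use the completeness of classical logic.
\end{proof}

This completes the proof of bi-interpretability in both its semantic and its syntactic sense. For comparison, we show that the particular interpretations of \cite{KO} are isomorphic to ours. This is the only place where transfinite recursion appears, and it takes place in $\ZFC$.

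In $\ZFC$, the class $\IW$ consists of exactly the Kuratowski pairs $\langle a,b\rangle$ with $a,b\subseteq\IW$. It is a T/F-model in which $\langle a,b\rangle$ has extensions $a$ and $b$, and $=^-$ is given by \eqref{neq}. In $\BZFC$, the class $\IHCL$ consists of exactly the classical sets whose extension is contained in $\IHCL$. By induction, these descriptions determine the two classes.

\begin{Cor}
There are isomorphisms $\V^\sharp\cong\IW^\V$ and $\M^\flat\cong\IHCL^\M$, uniformly definable in $\V$ and $\M$. Hence $\IW$ and $\IHCL$ also form a bi-interpretation, and Corollary \ref{syntax} holds for relativization to them.
\end{Cor}

\begin{proof}
By Theorem \ref{main} we may assume that $\M=\V^\sharp$, and whatever is definable in one of these models is definable in the other. In $\V$, define by well-founded recursion
$$\pi(x)=\langle\pi[x^!],\pi[x^?]\rangle,\qquad\rho(x)=\overline{\rho[e(x)]}.$$
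By induction, $\pi$ and $\rho$ are injective and take values in $\IW$ and $\IHCL$.

If $a$ and $b$ lie within the range of $\pi$, then $\langle a,b\rangle=\pi(x)$ for the $x$ with extensions $\pi^{-1}[a]$ and $\pi^{-1}[b]$. If a small class $A$ lies within the range of $\rho$, then $\overline A=\rho(x)$ for the $x$ with $e(x)=\rho^{-1}[A]$. So both maps are onto, by induction, and their defining equations make them isomorphisms. Composing, we obtain definable isomorphisms
$$\IHCL^{\IW}\cong(\V^\sharp)^\flat=\V,\qquad\IW^{\IHCL}\cong(\M^\flat)^\sharp=\M.\qedhere$$
\end{proof}

\begin{Remark}
Each theory's axiom of Choice was used only to verify the other's. The results therefore remain true if Choice is dropped on both sides.
\end{Remark}

\section{Future Work}

We mention two settings, both proposed in \cite{KO}, that our argument does not cover.

\begin{enumerate}
\item \textbf{Three-valued theories.} If all sets are consistent, or all are complete, then only nested pairs of extensions occur. Is there an equally explicit definitional equivalence with $\ZFC$ in these cases?
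\item \textbf{Constructive theories.} The shift is defined by cases, and so is the inverse of $\theta_c$. Can a fixed-universe argument be given without excluded middle?
\end{enumerate}

\end{document}
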